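\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}
\title{Sofic entropy and mean Li-Yorke chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05; 37B40; 37A35; 20E26}
\keywords{mean Li-Yorke chaos, mean proximal pair, mean distal action, sofic
entropy, free group, residually finite group}

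\begin{abstract}
We prove that positive sofic entropy implies mean Li-Yorke chaos along every
sequence of averages, provided that the sofic approximation embeds into
Hilbert space in a weak coarse sense. Free groups, surface groups and Coxeter
groups have such approximations. We also show that the implication is false
in general: some finitely generated residually finite group has an action of
positive sofic entropy in which no two distinct points are mean proximal
along a suitable enumeration of the group.
\end{abstract}

\maketitle

\section{Introduction}

A central problem in the theory of chaos is to decide what positive entropy
forces on pairs of orbits. For a single map, Blanchard, Glasner, Kolyada and
Maass \cite{BGKM} showed that it forces Li-Yorke chaos. Ornstein and Weiss
\cite{OW} showed that a homeomorphism whose distinct orbits stay apart on
average has zero entropy. Downarowicz \cite{D} proved that positive entropy
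forces mean Li-Yorke chaos; see \cite{HLY1} for another proof.
Garc\'{\i}a-Ramos and Jin \cite{GJ} later found a sufficient condition for
mean Li-Yorke chaos that does not involve entropy.

Since the work of Bowen \cite{B1} and of Kerr and Li (see \cite{KL2}),
entropy has been defined for actions of all sofic groups, and the first of
these theorems holds in that generality. Kerr and Li \cite{KL1} proved that
positive sofic entropy implies Li-Yorke chaos. Huang, Li and Ye \cite{HLY2}
showed that for amenable groups the chaos occurs along any prescribed
injective sequence in the group, and Liu \cite{L} recently extended this to
sofic groups. The extensions of Downarowicz's theorem in \cite{HJ,LQ,LXX} are
confined to amenable groups, and they obtain mean proximal pairs from stable
sets.

We ask whether Downarowicz's theorem holds beyond amenable groups. We show
that it does when the sofic approximation satisfies a geometric condition,
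which can be met for many non-amenable groups. We also show that it does not
hold for sofic groups in general. In fact positive sofic entropy need not
produce a single nontrivial mean proximal pair.

\bigskip

We now fix the terminology. Throughout, $G$ is a countably infinite group
with identity $e$, and $g\to\infty$ means that $g$ leaves every finite subset
of $G$. A \textit{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms
on a compact metric space $(X,d)$. We always assume that $d\le1$.

A \textit{sequence of averages} is a sequence $(m_n)$ of probability measures
on $G$ such that $m_n(g)\to0$ for every $g\in G$. Examples are the Ces\`aro
averages $\frac1n\sum_{i=1}^n\delta_{s_i}$ along an injective sequence
$(s_i)$, and the uniform measures on any finite sets whose sizes tend to
infinity, such as balls. We write
\[
d_n(x,y)=\sum_{g\in G}m_n(g)\,d(gx,gy).
\]
A pair $(x,y)$ is \textit{mean proximal} along $(m_n)$ if
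$\liminf_n d_n(x,y)=0$. It is a \textit{mean Li-Yorke pair with modulus
$\eta>0$} if in addition $\limsup_n d_n(x,y)\ge\eta$. A \textit{mean Li-Yorke
set with modulus $\eta$} is a set in which any two distinct points form such
a pair. We call the system \textit{mean distal} along $(m_n)$ if no two
distinct points are mean proximal.

\medskip

Let $\Sigma$ be a sequence of maps $\sigma_i:G\to\Sym(V_i)$, where the $V_i$
are finite sets. We write $gv$ for $\sigma_i(g)v$. Inside a probability or an
expectation, $v$ is always a uniformly random point of $V_i$, independent of
everything else. The sequence $\Sigma$ is a \textit{sofic approximation} if
$\PP(g(hv)=(gh)v)\to1$ for all $g,h$, and $\PP(gv=hv)\to0$ for all $g\ne h$.
Fix positive numbers $(a_g)_{g\in G}$ with sum $1$, and for
$\varphi\in X^{V_i}$ put
\[
\err(\varphi)=\sum_{g\in G}a_g\,\E\,d\big(\varphi(gv),g\varphi(v)\big).
\]
Let $N_i(\epsilon,\delta)$ be the largest size of a subset of
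$\{\varphi:\err(\varphi)<\delta\}$ that is $\epsilon$-separated for the metric
$\max_v d(\varphi(v),\varphi'(v))$. The \textit{sofic entropy}
\cite[Chapter 10]{KL2} is
\[
h_\Sigma(X,G)=\sup_{\epsilon>0}\,\inf_{\delta>0}\,\limsup_{i\to\infty}
\frac{\log N_i(\epsilon,\delta)}{|V_i|}.
\]

We say that $\Sigma$ is \textit{embeddable} if there are maps
$b_i:V_i\to\ell^2$ such that
\begin{align}
\lim_{R\to\infty}\limsup_{i\to\infty}\PP\big(\|b_i(gv)-b_i(v)\|>R\big)&=0
\quad\text{for every }g\in G,\label{E1}\\
\lim_{g\to\infty}\limsup_{i\to\infty}\PP\big(\|b_i(gv)-b_i(v)\|\le R\big)&=0
\quad\text{for every }R>0.\label{E2}
\end{align}
This is a version in measure of coarse embeddability into Hilbert space.
Related conditions on box spaces and sofic approximations are studied in
\cite{AGS,AF}.

\begin{Theorem}\label{thm1}
Let $\Sigma$ be an embeddable sofic approximation of $G$, and let $(X,G)$ be
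a $G$-system with $h_\Sigma(X,G)>0$. Then there is $\eta>0$ such that, along
every sequence of averages, $X$ contains a Cantor set which is a mean
Li-Yorke set with modulus $\eta$.
\end{Theorem}

The theorem has consequences in which embeddability is not mentioned. The
first case below covers free groups, surface groups, right-angled Artin
groups and fundamental groups of closed hyperbolic $3$-manifolds
\cite{HW,Ag}. The second uses Bowen's $f$-invariant, which is recalled in
Section 2.

\begin{Corollary}\label{cor1}
The conclusion of Theorem \ref{thm1} holds in each of the following cases.
\begin{enumerate}
\item A finite index subgroup of $G$ embeds in a finitely generated Coxeter
group, and $h_\Sigma(X,G)>0$ for every sofic approximation $\Sigma$.
\item $G$ is a finitely generated free group, and $X$ is a subshift carrying
an invariant measure with positive $f$-invariant.
\item $G$ is a finitely generated free group, and $X$ is a subshift of finite
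type with $h_\Sigma(X,G)>0$ for some sofic approximation $\Sigma$.
\end{enumerate}
\end{Corollary}

The proof of Theorem \ref{thm1} uses neither stable sets nor the Pinsker
factor. We choose random maps $\varphi\in X^{V_i}$ that solve an extremal
problem, cut $V_i$ into almost invariant pieces, and resample one piece. The
cuts are Gaussian, as in the work of Connes and Weiss \cite{CW}, and one step
is a form of Montanari's pinning argument \cite{M}. The separation of orbits
comes from relative mixing, as in \cite{LXX,L}; for the sofic Pinsker factor,
relative mixing is due to Hayes \cite{H}. The new part is the construction of
mean proximal pairs.

\bigskip

Our second theorem shows that embeddability cannot be dropped, even for
Ces\`aro averages.

\begin{Theorem}\label{thm2}
There are a two-generator residually finite group $G$ and an enumeration
$s_1,s_2,\dots$ of $G$, without repetitions, with the following property. Let
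$G_1\supset G_2\supset\cdots$ be normal subgroups of finite index with trivial
intersection, and let $\Sigma$ be given by the actions of $G$ on the groups
$G/G_i$. Then there is a $G$-system with $h_\Sigma(X,G)>0$ such that
\[
\liminf_{n\to\infty}\frac1n\sum_{i=1}^n d(s_ix,s_iy)>0
\qquad\text{for all distinct }x,y\in X.
\]
\end{Theorem}

By \cite[Theorem 1.1]{L}, this system is Li-Yorke chaotic along every
injective sequence. So Liu's theorem has no mean version, and a mean distal
action can have positive sofic entropy.

The system is an error-correcting code indexed by $G$. Codes were used for a
different purpose in sofic entropy theory by Austin, Bowen and Shriver
\cite{ABS}. We build the group so that the distance amplification of Alon,
Edmonds and Luby \cite{AEL} can be repeated infinitely often with a summable
loss of rate. We also use the direct product sampler (compare \cite{IJKW})
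and a recursion on wreath products in the spirit of \cite{RSW}.

We do not determine exactly which groups admit such examples. In particular,
we do not know whether Corollary \ref{cor1}(3) holds without the finite type
hypothesis.

\bigskip

Section 2 contains the proofs of Theorem \ref{thm1} and Corollary \ref{cor1}.
Section 3 deals with mean distality and proves Theorem \ref{thm2}. The two
sections are independent.

\section{Proof of Theorem \protect\ref{thm1}}

The Cantor set will come from Mycielski's theorem; see
\cite[Theorem 5.10]{Ak}.

\begin{Lemma}[Mycielski]\label{myc}
If $Y$ is a nonempty compact metric space without isolated points and $C$ is
a symmetric dense $G_\delta$ subset of $Y\times Y$, then there is a Cantor
set $K\subset Y$ such that $(x,y)\in C$ for all distinct $x,y\in K$.
\end{Lemma}

Embeddability is used only through the next lemma. Write $[k]=\{1,\dots,k\}$,
and for a coloring $c:V_i\to[k]$ put
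$\partial(c)=\sum_g a_g\,\PP(c(gv)\ne c(v))$.

\begin{Lemma}\label{color}
Let $\Sigma$ be embeddable, $k\ge2$ and $\delta>0$. There are random
colorings $c_i:V_i\to[k]$ such that
\[
\limsup_{i\to\infty}\E\,\partial(c_i)<\delta
\quad\text{and}\quad
\limsup_{g\to\infty}\limsup_{i\to\infty}\PP\big(c_i(gv)=c_i(v)\big)\le\frac2k.
\]
\end{Lemma}

\begin{proof}
Let $\gamma$ be a sequence of independent standard Gaussian variables, let
$U$ be an independent uniform point of $\mathbb{R}/\mathbb{Z}$, and let
$s>0$. Divide $\mathbb{R}/\mathbb{Z}$ into $k$ equal arcs, and color $v$ by
the arc containing $U+s\langle\gamma,b_i(v)\rangle$. Suppose that
$\|b_i(v)-b_i(v')\|=r$. Then $v$ and $v'$ get different colors with
probability at most $ksr$, so the first inequality follows from \eqref{E1}
when $s$ is small. They get the same color only if a centered Gaussian
variable of variance $s^2r^2$ lies within $1/k$ of an integer. The
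probability of this tends to $2/k$ as $r\to\infty$, so the second inequality
follows from \eqref{E2}.
\end{proof}

Let $M(X)$ be the compact space of Borel probability measures on $X$, with
the induced action of $G$. We write $p(u)=\int u\,dp$. Fix a dense sequence
$(f_a)_{a\ge1}$ in the unit ball of $C(X)$. The Hilbert norm
$\|p\|^2=\sum_a2^{-a}p(f_a)^2$ induces the topology of $M(X)$. Put
\[
\Delta(p)=\iint d(x,y)\,dp(x)\,dp(y).
\]
The main step is the following lemma. Its last part says that $p$ is an
average of nearby measures which are almost collapsed to points by distant
elements of $G$.

\begin{Lemma}\label{main}
Under the hypotheses of Theorem \ref{thm1}, there is a $G$-invariant Borel
probability measure $\nu$ on $M(X)$ with the following properties.
\begin{enumerate}
\item $\int\Delta\,d\nu>0$.
\item For all $u,f\in C(X)$,
\[
\lim_{g\to\infty}\int\big|p\big(u\cdot(f\circ g)\big)-p(u)\,p(f\circ g)\big|
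\,d\nu(p)=0.
\]
\item For every $\epsilon>0$ there is a random pair $(p,q)$ in
$M(X)\times M(X)$ such that $p$ has law $\nu$, $\E(q\mid p)=p$,
\[
\E\|q-p\|^2\le\epsilon\quad\text{and}\quad
\limsup_{g\to\infty}\E\,\Delta(gq)\le\epsilon.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
\textit{An extremal problem.} For each $l\ge1$ fix a finite continuous
partition of unity on $X$ whose members have supports of diameter less than
$1/l$. Let $V=V_i$, let $\omega\in M(X^V)$ have marginals $\omega_v$, and let
$\varphi$ have law $\omega$. Given $\varphi$, choose for each $v$ and $l$,
independently, a member of the $l$th partition, each member having
probability equal to its value at $\varphi(v)$. Let the \textit{label}
$Y_l(v)$ be the list of the first $l$ choices at $v$, and put
$Y_l^A=(Y_l(v))_{v\in A}$ for $A\subset V$. We denote Shannon entropy by $H$
and mutual information by $I$. Then
\begin{equation}\label{info}
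I_l(\omega):=I(\varphi;Y_l^V)=H(Y_l^V)-\sum_{v\in V}\omega_v(h_l),
\end{equation}
where the continuous function $h_l(x)$ is the entropy of $Y_l(v)$ given
$\varphi(v)=x$. Let $n_l$ be the number of possible values of $Y_l(v)$, and
let $\theta_l=2^{-l}/(1+\log n_l)$. Define three numbers in $[0,1]$ by
\[
\err(\omega)=\int\err\,d\omega,\qquad
\HH(\omega)=\frac1{|V|}\sum_{l\ge1}\theta_lI_l(\omega),\qquad
\Psi(\omega)=\E\|\omega_v\|^2.
\]

Let $\mathcal{K}$ be the set of limits of $(\HH(\omega),\Psi(\omega))$ along
sequences of measures for which $i\to\infty$ and $\err(\omega)\to0$. It is
compact by a diagonal argument. If $\omega$ is uniform on an
$\epsilon$-separated set of size $N$ and $1/l<\epsilon$, then $Y_l^V$
determines $\varphi$, so $I_l(\omega)=\log N$. Since $h_\Sigma(X,G)>0$, the
largest first coordinate $h^*$ of a point of $\mathcal{K}$ is therefore
positive. Let $\psi^*$ be the largest number with
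$(h^*,\psi^*)\in\mathcal{K}$. After passing to a subsequence of $\Sigma$,
which is still embeddable, we have measures $\omega^i\in M(X^{V_i})$ with
\[
\err(\omega^i)\to0,\qquad\HH(\omega^i)\to h^*,\qquad\Psi(\omega^i)\to\psi^*.
\]
Write $p_v=\omega^i_v$. We may also assume that the law of $p_v$, for random
$v$, converges to a measure $\nu$ on $M(X)$. From now on $\varphi$ has law
$\omega^i$.

For $f\in C(X)$ and $g\in G$ we have $\E|p_{gv}(f)-p_v(f\circ g)|\to0$,
because $\err(\omega^i)\to0$. Hence $\nu$ is invariant. Let $J_l(p)$ be the
mutual information between a point with law $p$ and its label. By
\eqref{info} and subadditivity of entropy,
$I_l(\omega^i)\le\sum_vJ_l(p_v)$. The function $\sum_l\theta_lJ_l$ is
continuous, so its integral against $\nu$ is at least $h^*>0$. As it vanishes
on point masses, (1) follows.

\begin{Claim}
For every $\epsilon>0$ there is $\delta>0$ such that the following holds for
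all large $i$. Let $\omega$ be a random element of $M(X^{V_i})$ with
$\E\err(\omega)<\delta$. Then $\E\HH(\omega)\le\HH(\omega^i)+\epsilon$. If
moreover $\E\HH(\omega)\ge\HH(\omega^i)-\delta$ and each marginal $\omega_v$
has mean $p_v$, then $\E\|\omega_v-p_v\|^2\le\epsilon$.
\end{Claim}

Indeed, consider a sequence of counterexamples with $\delta\to0$ and
$i\to\infty$. Along a subsequence, the law of
$(\err(\omega),\HH(\omega),\Psi(\omega))$ converges to a measure supported on
$\{0\}\times\mathcal{K}$. Thus $\lim\E\HH(\omega)\le h^*$, so it is the second
assertion that fails. But under its hypotheses the limit measure is carried
by the points whose second coordinate is $h^*$. Hence
$\lim\E\Psi(\omega)\le\psi^*$, and
$\E\|\omega_v-p_v\|^2=\E\Psi(\omega)-\Psi(\omega^i)$ tends to $0$. This
proves the Claim.

\medskip

\textit{Proof of} (2). We may assume $|u|,|f|\le1$. Suppose that the integral
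exceeds $4a>0$ for infinitely many $g$. Choose $l$ and a function $\tilde f$
of the label such that $|\tilde f|\le1$ and
$|\tilde f(Y_l(v))-f(\varphi(v))|\le a$. Let $\kappa\in(0,1)$, choose $N$
with $(1-\kappa)^{aN}\le1/2$, and let $F$ be a set of $N$ such elements $g$.
For large $i$, the numbers
\[
\big|\Cov\big(u(\varphi(v)),\tilde f(Y_l(gv))\big)\big|\in[0,1],
\qquad(v,g)\in V_i\times F,
\]
have average greater than $3a$. So a proportion greater than $2a$ of them
exceed $a$. For most $v$ the points $gv$, $g\in F$, are distinct. Hence for a
proportion at least $a/2$ of the points $v$ there are at least $aN$ distinct
points $v'$ with $|\Cov(u(\varphi(v)),\tilde f(Y_l(v')))|>a$.

Let $S\subset V_i$ contain each point independently with probability
$\kappa$, and let $\omega$ be the conditional law of $\varphi$ given $S$ and
$Y_l^S$. If $S$ contains one of the points $v'$, then the conditional
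expectation $\omega_v(u)$ has variance at least $a^2$ given $S$, by the
Cauchy-Schwarz inequality. Therefore
\begin{equation}\label{pin}
\E\big(\omega_v(u)-p_v(u)\big)^2\ge a^3/4.
\end{equation}
On the other hand, $\omega$ has mean $\omega^i$. Conditioning on $Y_l^S$
lowers the entropy of a freshly sampled family of labels by at most
$|S|\log n_l$. So \eqref{info} gives
$\E\HH(\omega)\ge\HH(\omega^i)-\kappa\log n_l$. By the Claim,
$\E\|\omega_v-p_v\|^2$ is arbitrarily small when $\kappa$ is small and $i$ is
large. Since $p\mapsto p(u)$ is uniformly continuous, this contradicts
\eqref{pin}.

\medskip

\textit{Proof of} (3). Fix $\epsilon\in(0,1)$, and let $\delta$ be given by
the Claim. Choose $k>4/\epsilon$, and $l>2/\epsilon$ with $2^{-l}<\delta/2$.
Let $\delta'\le\delta$ be given by the Claim for the number
$\theta_l\delta/(2k)$. Take the colorings $c=c_i$ of Lemma \ref{color} for
$k$ and $\delta'$, independent of $\varphi$ and of the labels. For large $i$,
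\begin{equation}\label{glue}
\err(\omega^i)+\E\,\partial(c)<\delta'.
\end{equation}
Let $A_1,\dots,A_k$ be the color classes in $V=V_i$. The entropies below are
computed for a fixed $c$. Put
\[
\tau(c)=\frac1{|V|}\Big(\sum_{j=1}^kH(Y_l^{A_j})-H(Y_l^V)\Big).
\]

First let $\omega'$ be the product of the marginals of $\omega^i$ on the
spaces $X^{A_j}$. The joint law of the coordinates $v$ and $gv$ is unchanged
when $c(v)=c(gv)$, so $\E\err(\omega')<\delta'$ by \eqref{glue}. By
\eqref{info}, passing from $\omega^i$ to $\omega'$ decreases none of the
numbers $I_r$, and it increases $I_l$ by $|V|\tau(c)$. The first assertion of
the Claim gives
\begin{equation}\label{tc}
\E\,\tau(c)\le\delta/(2k).
\end{equation}

Next put $\xi_j=Y_l^{V\setminus A_j}$. Let $\omega$ be the product over $j$
of the conditional laws of $\varphi|_{A_j}$ given $\xi_j$. For fixed $c$, the
marginal of $\omega$ on $X^{A_j}$ has mean equal to that of $\omega^i$. Hence
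$\omega_v$ has mean $p_v$, and $\E\err(\omega)<\delta$ by \eqref{glue}.
Subadditivity gives $I(Y_l^{A_j};\xi_j)\le|V|\tau(c)$. So for $r\le l$,
\[
\sum_{j=1}^kH(Y_r^{A_j}\mid\xi_j)\ge H(Y_r^V)-k|V|\tau(c).
\]
Given $\varphi$, the labels on $A_j$ are independent of $\xi_j$. Thus the
left side is the mean, for fixed $c$, of the entropy of $Y_r^V$ under
$\omega$. The terms with $r>l$ contribute at most $2^{-l}$ to $\HH$. By
\eqref{info} and \eqref{tc},
\[
\E\HH(\omega)\ge\HH(\omega^i)-2^{-l}-k\,\E\,\tau(c)\ge\HH(\omega^i)-\delta.
\]
The second assertion of the Claim now gives
$\E\|\omega_v-p_v\|^2\le\epsilon$.

Suppose that $c(v)=j$ and $c(gv)\ne j$. Then $\xi_j$ includes $Y_l(gv)$,
which confines $\varphi(gv)$ to a set of diameter less than $1/l$. Since
$g\omega_v$ is the conditional law of $g\varphi(v)$ given $\xi_j$, we obtain
\[
\E\,\Delta(g\omega_v)\le2\,\E\,d\big(g\varphi(v),\varphi(gv)\big)+\frac1l
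+\PP\big(c(gv)=c(v)\big).
\]
Let $(p,q)$ be a limit in law of $(p_v,\omega_v)$ along a subsequence. Then
$p$ has law $\nu$, $\E\|q-p\|^2\le\epsilon$, and
$\limsup_g\E\Delta(gq)\le1/l+2/k<\epsilon$. For continuous $\chi$ and $u$,
the identity $\E[\chi(p_v)(\omega_v(u)-p_v(u))]=0$ passes to the limit, so
$\E(q\mid p)=p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \protect\ref{thm1}}]
Let $\nu$ be given by Lemma \ref{main}, and put $\eta=\int\Delta\,d\nu>0$.
Fix a sequence of averages $(m_n)$, and let
\[
\Delta_n(p)=\int d_n\,d(p\times p)=\sum_gm_n(g)\Delta(gp).
\]
Let $\mathcal{U}$ be a countable family of continuous functions
$u:X\to[0,1]$ such that the sets $\{u>0\}$ form a base of $X$.

Fix $u,u'\in\mathcal{U}$ and $N\ge1$. Let $B$ be the Borel set of those $p$
with $p(u)p(u')>0$ for which all the open sets
\[
\{(x,y):u(x)u'(y)>0,\ d_n(x,y)<1/N\},\qquad n\ge N,
\]
are $(p\times p)$-null. We show that $\nu(B)=0$. Take $(p,q)$ as in Lemma
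\ref{main}(3). Since $\E(q\mid p)=p$, almost surely $\supp q\subset\supp p$.
So $\Delta_n(q)\ge q(u)q(u')/N$ when $p\in B$ and $n\ge N$. It follows that
\[
\E\big[1_B(p)\,q(u)\,q(u')\big]\le N\limsup_{n\to\infty}\E\,\Delta_n(q)
\le N\epsilon.
\]
As $\epsilon\to0$ the left side tends to $\int_Bp(u)p(u')\,d\nu$, so
$\nu(B)=0$. Thus, for $\nu$-almost every $p$ and every $N$, the open set
\begin{equation}\label{close}
\bigcup_{n\ge N}\{(x,y)\in(\supp p)^2:d_n(x,y)<1/N\}
\end{equation}
is dense in $(\supp p)^2$.

\medskip

The metric $d$ is a uniform limit of finite sums of functions
$f(x)f'(y)$. So Lemma \ref{main}(2) shows that
\[
\iint u(x)u'(y)\,d_n(x,y)\,dp(x)\,dp(y)-p(u)p(u')\Delta_n(p)
\]
tends to $0$ in $L^1(\nu)$. Along some subsequence $(n_k)$ it tends to $0$
almost everywhere, for all $u,u'\in\mathcal{U}$. By invariance
$\int\Delta_n\,d\nu=\eta$ for all $n$. Hence, by Fatou's lemma,
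$\limsup_k\Delta_{n_k}(p)\ge\eta$ on a set of positive measure. For almost
every $p$ in this set and every $N$, the open set
\begin{equation}\label{far}
\bigcup_{n\ge N}\{(x,y)\in(\supp p)^2:d_n(x,y)>\eta-1/N\}
\end{equation}
is therefore dense in $(\supp p)^2$.

\medskip

Choose $p$ for which all the sets \eqref{close} and \eqref{far} are dense,
and put $Y=\supp p$. Their intersection is a symmetric dense $G_\delta$
subset of $Y\times Y$ consisting of mean Li-Yorke pairs with modulus $\eta$.
It misses the diagonal, so $Y$ has no isolated points. Lemma \ref{myc} gives
the Cantor set.
\end{proof}

\begin{Remark}
Let $G$ be amenable. It has a proper cocycle $\beta$ into a unitary
representation \cite{BCV}, and the maps $b_i(v)=\beta(v^{-1})$ show that the
approximations by F\o lner sets are embeddable. Sofic entropy is then the
usual topological entropy \cite{KL2}. In particular, Theorem \ref{thm1}
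contains Downarowicz's theorem for homeomorphisms.
\end{Remark}

The next example adapts the covers used for free groups in \cite{AGS}.

\begin{Example}\label{cox}
If a finite index subgroup of $G$ embeds in a finitely generated Coxeter
group, then $G$ has an embeddable sofic approximation.
\end{Example}

\begin{proof}
First let $G$ itself be a finitely generated Coxeter group. It is linear, so
it has a decreasing sequence of finite index normal subgroups $G_i$ with
trivial intersection. Let a Coxeter generator $s$ act on
$V_i=(G/G_i)\times\F_2^{G/G_i}$ by
\[
s(x,z)=(sx,\ z+1_{\{x^{-1}sx\}}).
\]
This defines an action of $G$, since along a defining relator each reflection
occurs an even number of times. These actions form a sofic approximation. If
$g=s_r\cdots s_1$ is reduced, the $r$ reflections
$s_1\cdots s_{a-1}s_as_{a-1}\cdots s_1$ are distinct in $G$, hence in $G/G_i$
for large $i$. Let $b_i(x,z)=z$, viewed as a vector of zeros and ones. Then
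$\|b_i(gv)-b_i(v)\|^2=r$ for large $i$ and all $v$, which gives \eqref{E1}
and \eqref{E2}.

Embeddable approximations restrict to infinite subgroups. If $G'$ has finite
index in $G$ and has an embeddable approximation on sets $V_i$, consider the
induced approximation $g(x,v)=(gx,c(g,x)v)$ on $(G/G')\times V_i$, where $c$
is the cocycle of a transversal. Since $c(g,x)\to\infty$ as $g\to\infty$, the
maps $(x,v)\mapsto b_i(v)$ show that it is embeddable.
\end{proof}

We turn to subshifts. Let $A$ be a finite set, and let $G$ act on $A^G$ by
$(gx)_h=x_{g^{-1}h}$. A \textit{subshift} is a closed invariant set
$X\subset A^G$. Suppose that $G$ is finitely generated and free. We may then
assume that the $\sigma_i$ are homomorphisms, by keeping their values on the
free generators; this does not change the entropy. For $x\in A^{V_i}$ define
$x^v\in A^G$ by $x^v_g=x(g^{-1}v)$. For an open set $O\subset M(A^G)$, let
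$Z(\sigma_i,O)$ be the number of $x$ for which the law of $x^v$ lies in $O$.
The definition of entropy then takes the standard form
\begin{equation}\label{sub}
h_\Sigma(X,G)=\inf_{O\supset M(X)}\limsup_{i\to\infty}
\frac{\log Z(\sigma_i,O)}{|V_i|}.
\end{equation}
By Bowen's theorem \cite{B2}, the \textit{$f$-invariant} of an invariant
measure $\mu$ on $A^G$ is
\begin{equation}\label{finv}
f(\mu)=\inf_{O\ni\mu}\limsup_{n\to\infty}\frac1n\log\E\,Z(\sigma,O),
\end{equation}
where $\sigma:G\to\Sym(n)$ is a uniformly random homomorphism. It is additive
under products and finite for Markov measures \cite{B2,B3}.

\begin{proof}[\textbf{Proof of Corollary \protect\ref{cor1}}]
Case (1) follows from Example \ref{cox}. In the other two cases we construct
an embeddable approximation for which the entropy is positive.

Let $0<\kappa\le1/2$, and let $\zeta^i$ be a random vector in $\F_2^i$ with
independent coordinates, the $a$th being $1$ with probability $\kappa2^{-a}$.
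Let $\zeta^{i,r}$ be the sum of $r$ independent copies of $\zeta^i$. Its
expected number of ones is at most $\kappa r$. Its coordinates are
independent, and each is $1$ with probability tending to $1/2$ as
$r\to\infty$. Consequently, maps $b_i:V_i\to\F_2^i$, viewed as maps into
$\ell^2$, satisfy \eqref{E1} and \eqref{E2} as soon as
\begin{equation}\label{walk}
\PP\big(\|b_i(gv)-b_i(v)\|^2\le R\big)-\PP\big(\|\zeta^{i,|g|}\|^2\le R\big)
\to0
\end{equation}
for all $g\in G$ and all integers $R$. Here $|g|$ is the word length.

\medskip

(2) Let $\mu$ be an invariant measure on $X$ with $f(\mu)>0$. Let $\lambda_i$
be the invariant Markov measure on $(\F_2^i)^G$ for which $z_e$ is uniform
and the increments along the edges of the Cayley tree are independent copies
of $\zeta^i$. Take neighborhoods $O$ of $\mu$ and $O'$ of $\lambda_i$. By
\eqref{finv} for $\lambda_i$ and for $\mu\times\lambda_i$, if $O'$ is small
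enough then for infinitely many $n$,
\[
\E\,Z(\sigma,O')\le e^{n(f(\lambda_i)+f(\mu)/4)},\quad
\E\big[Z(\sigma,O)Z(\sigma,O')\big]\ge e^{n(f(\lambda_i)+3f(\mu)/4)}.
\]
So some homomorphism $\sigma_i:G\to\Sym(n)$ has $Z(\sigma_i,O')>0$ and
$Z(\sigma_i,O)\ge e^{nf(\mu)/2}$. Let $b_i$ be a map counted by
$Z(\sigma_i,O')$.

We do this for each $i$, with $O$ shrinking to $\mu$. If the neighborhoods
$O'$ are small enough, then \eqref{walk} holds. We can also ensure
$\PP(gv=v)\to0$ for $g\ne e$, because the closed set of points fixed by $g$
is $\lambda_i$-null. Thus $\Sigma=(\sigma_i)$ is an embeddable sofic
approximation, and $h_\Sigma(X,G)\ge f(\mu)/2$ by \eqref{sub}.

\medskip

(3) Let $X$ be defined by a list of allowed patterns on the ball of radius
$\rho$, and let $h=h_\Sigma(X,G)>0$. Call $x\in A^{V_i}$ \textit{good at $v$}
if the pattern of $x^v$ on this ball is allowed. By compactness, the laws of
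$x^v$ approach $M(X)$ if and only if the proportion of good points tends to
$1$. After passing to a subsequence, there are sets
$\mathcal{X}_i\subset A^{V_i}$ of size at least $e^{h|V_i|/2}$ on which this
proportion tends to $1$ uniformly.

To each edge $(v,sv)$, where $s$ is a free generator, attach an independent
copy $\zeta(v,s)$ of $\zeta^i$. Let $G$ act on $V_i\times\F_2^i$ by
$s(v,z)=(sv,z+\zeta(v,s))$, and put $b_i(v,z)=z$. This is a sofic
approximation $\Sigma'$. For fixed $g$ and $R$, the first probability in
\eqref{walk} is an average of $|V_i|$ indicator variables, each independent
of all but boundedly many of the others. Its expectation differs from the
second probability by $o(1)$. By Chebyshev's inequality we can therefore fix
the vectors $\zeta(v,s)$ so that \eqref{walk} holds and, for large $i$, at
most a proportion $2\kappa$ of them are nonzero.

Let $V_i^\circ$ be the set of points within distance $2\rho$ of an endpoint
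of an edge with $\zeta(v,s)\ne0$. If $\kappa$ is small, then
$|A|^{|V_i^\circ|}\le e^{h|V_i|/4}$. So at least $e^{h|V_i|/4}$ elements of
$\mathcal{X}_i$ agree on $V_i^\circ$. Choose any one of them, $x_z$, for each
$z\in\F_2^i$. The map $(v,z)\mapsto x_z(v)$ is good at $(v,z)$ whenever $x_z$
is good at $v$, since the ball of radius $\rho$ around $(v,z)$ either stays
in $V_i\times\{z\}$ or lies over $V_i^\circ$. Hence
$h_{\Sigma'}(X,G)\ge h/4$.
\end{proof}

\section{On Mean Distal Actions}

We now construct the system of Theorem \ref{thm2}. Most of the work goes into
a statement about subsets of a group, which will be applied to the set of
coordinates where two points differ.

A \textit{test} in a group is a pair $(L,\epsilon)$, where $L$ is a finite
subgroup and $\epsilon>0$. Its \textit{cost} is $\sqrt\epsilon$. A subset $D$
of the group \textit{passes} the test if every left coset $gL$ that meets $D$
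contains at least $\epsilon|L|$ points of $D$. Note that if $D$ passes
$(u^{-1}Lu,\epsilon)$, then every set $gLu$ that meets $D$ contains at least
$\epsilon|L|$ points of $D$.

\begin{Theorem}\label{comb}
There are a two-generator residually finite group $G$, an enumeration
$t_1,t_2,\dots$ of $G$ without repetitions, and a countable family of tests
in $G$ of total cost less than $1/8$, such that every nonempty $D\subset G$
passing all the tests satisfies
\[
\liminf_{N\to\infty}\frac1N\big|\{n\le N:t_n\in D\}\big|>0.
\]
\end{Theorem}

The idea is as follows. Suppose that $D$ meets a set $W$ of size $2^j$. With
tests of cost $O(j^{-2})$ we will force $D$ to meet nearly all the members of
a fixed family of translates of a set of size $2^{j-1}$. Both the costs and
the losses are summable, so this step can be iterated until the size is
bounded. In the lemmas below, $D$ and $g$ may lie in any group containing the
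one under discussion. An \textit{involution} is an element $s$ with $s^2=e$,
possibly $e$ itself. Every permutation of a finite set is a product of two
involutions.

We use two results from the literature. Wilson \cite{W} proved that every
countable residually finite group embeds in a two-generator residually finite
group. Kassabov \cite{K} proved that the finite symmetric groups have
generating sets of bounded size whose Cayley graphs form a family of
expanders. We need the latter in the following form.

\begin{Lemma}\label{kas}
There is a constant $C$ with the following property. For every finite
symmetric group $H$ and all $\epsilon,\delta\in(0,1/2]$, there is
$T\subset H$ with $|T|\le(\epsilon\delta)^{-C}$ such that every $B\subset H$
with $|B|\ge\epsilon|H|$ meets $hT$ for at least $(1-\delta)|H|$ elements
$h\in H$.
\end{Lemma}

\begin{proof}
Add the identity and the inverses to Kassabov's generators. We get a set $S$
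of bounded size whose averaging operator has norm at most an absolute
constant $\lambda<1$ on functions of mean zero. Let $T=S^r$, where $r$ is
least with $\lambda^{2r}\le\epsilon\delta$. Let $\beta$ and $\gamma$ be the
densities of $B$ and of $\{h:hT\cap B=\emptyset\}$. The $r$th power of the
operator takes $1_B$ to a function vanishing on the second set. Hence
$\beta\gamma\le\lambda^r\sqrt{\beta\gamma}$, and so $\gamma\le\delta$.
\end{proof}

Let $Q$ be a group. For a finite set $\Omega$ let
$\Gamma_\Omega=Q^\Omega\rtimes\Sym(\Omega)$. If $\Omega\subset\Omega'$, then
$\Gamma_\Omega\subset\Gamma_{\Omega'}$, functions being extended by $e$. The
group $\Gamma_\Omega$ acts on the set $Q^\Omega$ by
$(\gamma\pi)\cdot\alpha=\gamma\,(\alpha\circ\pi^{-1})$, for
$\gamma\in Q^\Omega$ and $\pi\in\Sym(\Omega)$. The stabilizer of $\alpha$ is
the finite symmetric group
\[
S_\alpha=\alpha\Sym(\Omega)\alpha^{-1}.
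\]
The next lemma replaces a product of two such groups by a few cosets of a
single one. The point is that the number $t$ of cosets needs to be only
logarithmic in $1/\epsilon$.

We first describe the data. Let $\epsilon,\delta\in(0,1/2]$, and let $t$ be a
power of $2$ with $(1-\delta/2)^t\le\epsilon/4$. Put
\[
M=\lceil64\,\epsilon^{-1}\delta^{-2}\rceil,\qquad m=4t^2M^2|\Omega|,\qquad
\Omega'=[m]\times\Omega.
\]
We call the sets $\{z\}\times\Omega$ \textit{blocks}, and identify $\Omega$
with the first block. Let $P\subset\Sym(m)$ be an elementary abelian group of
order $t$ which fixes $1$ and for which the sets $p\{2,\dots,M\}$, $p\in P$,
are pairwise disjoint. It acts on $\Omega'$ through the first coordinate, and
it commutes with $\Gamma_\Omega$. Given $\alpha,\beta\in Q^\Omega$, define
$\tilde\alpha,\alpha'\in Q^{\Omega'}$ by
\[
\tilde\alpha(z,x)=\alpha(x),\qquad
\alpha'(z,x)=\begin{cases}\beta(x)&\text{if }z\le M,\\
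\alpha(x)&\text{if }z>M,\end{cases}
\]
and put $L=S_{\tilde\alpha}$. Then $S_\alpha\subset L$, $P\subset L$ and
$S_\beta\subset S_{\alpha'}$.

\begin{Lemma}\label{peel}
There is a nonempty set $E\subset L$ with the following properties.
\begin{enumerate}
\item If $g,g'\in\Gamma_\Omega$, $l,l'\in E$ and
$glS_{\alpha'}=g'l'S_{\alpha'}$, then $gS_\alpha=g'S_\alpha$. If also $g=g'$,
then $l=l'$.
\item Let $U,U'\subset\Gamma_\Omega$ with $U\subset S_\beta U'$, and let $D$
pass the tests $(u^{-1}Lu,\epsilon)$, $u\in U$. If $D$ meets $gS_\alpha U$,
then $D$ meets $glS_{\alpha'}PU'$ for at least $(1-2\delta)|E|$ elements
$l\in E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K=L\cap S_{\alpha'}$. For $\pi\in\Sym(\Omega')$ write
$\hat\pi=\tilde\alpha\pi\tilde\alpha^{-1}\in L$, and let
$\pi_z=\pi(z,\cdot)$, an element of $Y=(\Omega')^\Omega$. We have
\begin{equation}\label{orbit}
\hat\pi\cdot\alpha'=\tilde\alpha\,\big((\tilde\alpha^{-1}\alpha')\circ\pi^{-1}\big).
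\end{equation}
The function $\tilde\alpha^{-1}\alpha'$ equals $\alpha^{-1}\beta$ on each of
the first $M$ blocks and $e$ elsewhere. So the coset $\hat\pi K$ depends only
on the unordered family $\pi_1,\dots,\pi_M$.

Let $L^\circ$ be the set of $l\in L$ such that $l\cdot\alpha'$ agrees with
$\alpha$ on $\Omega$. It is a union of left cosets of $K$. By \eqref{orbit}
it contains $\hat\pi$ whenever $\pi^{-1}\Omega$ avoids the first $M$ blocks,
so $|L^\circ|/|L|\ge1-M|\Omega|/m\ge1/2$. Let $E$ contain one element of each
left coset of $K$ in $L^\circ$. For $g\in\Gamma_\Omega$ and $l\in E$, the
restriction of $gl\cdot\alpha'$ to $\Omega$ is $g\cdot\alpha$. This gives
(1).

\medskip

Next let $B\subset L$ with $|B|\ge\epsilon|L|$. We claim that the set
\[
N=\{l\in L:lKP\cap B=\emptyset\}
\]
has at most $\delta|L|$ elements. Suppose not. As $N$ is a union of left
cosets of $K$, there is a symmetric function $f:Y^M\to\{0,1\}$ such that
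$f(\pi_1,\dots,\pi_M)=1$ if and only if $\hat\pi\in N$. Let $y_z$, for
$z\in\bigcup_{p\in P}p[M]$, be independent uniform elements of $Y$. The event
that all the values $y_z(x)$ are distinct has probability at least
$1-(tM|\Omega|)^2/|\Omega'|=3/4$. Conditioned on this event, $(y_z)$ has the
law of $(\pi_z)$ for a uniform $\pi$. Hence
$\E f(y_1,\dots,y_M)>3\delta/4$.

Let $f_1(y_1)$ be the conditional expectation of $f(y_1,\dots,y_M)$ given
$y_1$. By symmetry, the variables $f_1(y_z)-\E f$, $z\le M$, are the
projections of $f-\E f$ onto pairwise orthogonal subspaces. So
$\Var f_1\le1/M$, and Chebyshev's inequality gives
\[
\PP\big(f_1(y_1)<\delta/2\big)\le\frac{16}{M\delta^2}\le\frac\epsilon4.
\]
Given $y_1$, the $t$ variables $f(y_{p(1)},\dots,y_{p(M)})$, $p\in P$, are
independent with mean $f_1(y_1)$. They all vanish with probability at most
$\epsilon/4+(1-\delta/2)^t\le\epsilon/2$. Conditioning on distinctness, we
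find that at most $2\epsilon|L|/3$ elements $l\in L$ satisfy
$lP\cap N=\emptyset$. But every $l\in B$ satisfies this, because
$l\in lpKP$ for all $p\in P$. This contradiction proves the claim.

\medskip

Finally, suppose that $D$ meets $gS_\alpha u$, where $u=au'\in U$,
$a\in S_\beta$ and $u'\in U'$. Then $D$ meets $gLu$, so
$B=\{l\in L:glu\in D\}$ has at least $\epsilon|L|$ elements. For $l\notin N$
the set $D$ meets
\[
glKPau'=glKaPu'\subset glS_{\alpha'}PU'.
\]
Since $|N|\le\delta|L|\le2\delta|L^\circ|$, at most $2\delta|E|$ elements of
$E$ lie in $N$.
\end{proof}

We can now carry out the step from $2^j$ to $2^{j-1}$. Let $J_j(Q)$ be the
set of arrays $\mathbf{s}=(s_{a,i})_{a\le3,\,i\le2^j}$ of involutions of $Q$,
and put
\[
W(\mathbf{s})=\{s_{1,i}s_{2,i}s_{3,i}:1\le i\le2^j\}.
\]
When $\Omega$ contains the points $1$ and $2$, we regard $Q$ as a subgroup of
$\Gamma_\Omega$ by sending $q$ to the function $(q,q,e,\dots,e)$.

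\begin{Lemma}\label{round}
For every large $j$ there are a set $\Omega\supset\{1,2\}$ with
$|\Omega|\le2^{j^2}$ and sets $T,P\subset\Sym(\Omega)$, where $P$ consists of
involutions and $|T||P|\le2^{j-2}$, with the following property. For every
group $Q$ and every $\mathbf{s}\in J_j(Q)$ there are $\alpha\in Q^\Omega$, a
nonempty set $E\subset\Gamma_\Omega$ with $\log_2|E|\le2^{j^2-1}$, and
finitely many tests in $\Gamma_\Omega$ of total cost at most $2j^{-2}$, such
that:
\begin{enumerate}
\item each value of $\alpha$ is $e$ or an entry of $\mathbf{s}$, according to
a rule that depends only on $j$;
\item the map $(q,l)\mapsto ql$ is injective on $Q\times E$;
\item if $D$ passes the tests and meets $gW(\mathbf{s})$, then $D$ meets
$gl\,\alpha T\alpha^{-1}P$ for at least $(1-13j^{-2})|E|$ elements $l\in E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Omega_0=[2^{j+1}]$ and $S=\Sym(\Omega_0)$. For $a\le3$, let
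$\beta_a\in Q^{\Omega_0}$ take the value $e$ at $2i-1$ and $s_{a,i}$ at $2i$.
If $\tau$ is the transposition of these two points, then
$\beta_a\tau\beta_a^{-1}\tau$ is the function equal to $s_{a,i}$ at both of
them and to $e$ elsewhere. Conjugating by a permutation, we see that
$s_{a,i}\in SS_{\beta_a}S$. Hence $W(\mathbf{s})\subset SU_0$ for a set
\[
U_0\subset A_1A_2\cdots A_6,\qquad
(A_1,\dots,A_6)=(S_{\beta_1},S,S_{\beta_2},S,S_{\beta_3},S),
\]
with $|U_0|\le2^j$.

Put $\delta=j^{-2}$ and $\epsilon=2^{-4j}$, and let $t$ be the least power of
$2$ with $(1-\delta/2)^t\le\epsilon/4$. Then $t=O(j^3)$. We apply Lemma
\ref{peel} six times, starting from the constant function $\alpha_0=e$ on
$\Omega_0$. Suppose that we have $\Omega_{r-1}$, $\alpha_{r-1}$ and
\[
U_{r-1}\subset A_r\cdots A_6P_1\cdots P_{r-1},\qquad|U_{r-1}|\le t^{r-1}2^j.
\]
Let $\beta\in Q^{\Omega_{r-1}}$ be the function defining $A_r$, extended by
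$e$, so that $A_r\subset S_\beta$. Choose
$U'\subset A_{r+1}\cdots A_6P_1\cdots P_{r-1}$ with
$U_{r-1}\subset A_rU'$ and $|U'|\le|U_{r-1}|$. Apply Lemma \ref{peel} to
$\Omega_{r-1}$, $\alpha_{r-1}$, $\beta$, $U_{r-1}$ and $U'$. Call the
resulting objects $\Omega_r$, $\alpha_r$, $P_r$ and $E_r$, and impose the
tests required there. Since $P_r$ commutes with $\Gamma_{\Omega_{r-1}}$, the
set $U_r=P_rU'$ has the required form. The six steps cost at most
$6t^52^j\sqrt\epsilon$, which is at most $j^{-2}$ for large $j$.

Put $\Omega=\Omega_6$, $\alpha=\alpha_6$ and $P=P_1\cdots P_6$. Then (1)
holds, $P$ is an elementary abelian $2$-group of order at most $t^6$, and
$U_6\subset P$. Add the tests $(p^{-1}S_\alpha p,\ \delta^2t^{-12})$,
$p\in P$, which cost at most $\delta$ in total. Let $T\subset\Sym(\Omega)$ be
given by Lemma \ref{kas} for the numbers $\delta^2t^{-12}$ and $\delta$. Then
$|T||P|$ is bounded by a polynomial in $j$, hence by $2^{j-2}$ for large $j$.
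Put
\[
E=E_1E_2\cdots E_6S_\alpha.
\]
We have $|\Omega|=2^{O(j)}$ and $|E|\le(|\Omega|!)^7$, which gives the
bounds on $|\Omega|$ and $|E|$.

Suppose that $ql_1\cdots l_6h=q'l_1'\cdots l_6'h'$, where $q,q'\in Q$,
$l_r,l_r'\in E_r$ and $h,h'\in S_\alpha$. By Lemma \ref{peel}(1) and downward
induction, $ql_1\cdots l_rS_{\alpha_r}=q'l_1'\cdots l_r'S_{\alpha_r}$ for
$r=6,\dots,0$. The case $r=0$ gives $q=q'$. Upward induction then gives
$l_r=l_r'$ for all $r$, and $h=h'$. This proves (2), and it shows that
independent uniform $l_1,\dots,l_6,h$ give a uniform element of $E$. Six
applications of Lemma \ref{peel}(2) and one of Lemma \ref{kas} now give (3),
since $(1-2\delta)^6(1-\delta)\ge1-13\delta$.
\end{proof}

To control the averages along an enumeration, we must be able to start the
iteration from a family of translates of any prescribed size. Put
$n_j=j^32^{j^2}$.

\begin{Lemma}\label{start}
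For every large $j$ there are a set $W_j'\subset\Sym(n_j)$ with
$|W_j'|\le2^{j-2}$ and finitely many tests in $\Sym(n_j)$ of total cost at
most $j^{-2}$, with the following property. For every real $r$ with
$j^{12}\le\log_2r\le2^{j^2}$ there is $\Phi\subset\Sym(n_j)$ with
$r/2\le|\Phi|\le r$ such that, if $D$ passes the tests and $g\in D$, then $D$
meets $g\phi W_j'$ for at least $\frac34|\Phi|$ elements $\phi\in\Phi$.
\end{Lemma}

\begin{proof}
Let $t=j^3$, and let $b$ range over the integers
$\lfloor j^8(1+j^{-6})^k\rfloor$, $k\ge0$, that do not exceed $2^{j^2}$.
There are at most $j^8$ of them. For each $b$, divide $[tb]$ into $t$ blocks
of size $b$. Let $P_b\subset\Sym(tb)$ be a cyclic group of order $t$
permuting the blocks transitively, and let $H_b\cong\Sym((t-1)b)$ be the
pointwise stabilizer of the first block. For $0\le i\le b/2$, let $B_{b,i}$
be generated by $i$ disjoint transpositions in the first block, and let
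$L_{b,i}=\prod_{p\in P_b}pB_{b,i}p^{-1}$. We impose the tests
\[
(L_{b,i},\,2^{-4j^2})\quad\text{and}\quad(pH_bp^{-1},\,j^{-28}),\quad p\in P_b.
\]
They cost at most $j^82^{-j^2}+j^{-3}\le j^{-2}$. Let $T_b\subset H_b$ be
given by Lemma \ref{kas} for the numbers $j^{-28}$ and $1/8$, and put
$W_j'=\bigcup_bT_bP_b$. Its size is bounded by a polynomial in $j$.

Fix $b$ and $i$, drop these indices, and let $\Phi=PBH$. A product $p\beta h$
determines $p$ and $\beta$ through its action on the first block, so
\[
|\Phi|=t\,2^i\,((t-1)b)!.
\]
Let $g\in D$. For $p\in P$, let $B_p$ be the set of $\beta\in B$ such that
$p\beta p^{-1}$ is the $p$th component of some $l\in L$ with $gl\in D$. By
the first test, $\prod_p|B_p|\ge2^{-4j^2}|B|^t$. So the arithmetic mean of
the numbers $|B_p|$ is at least $2^{-4/j}|B|\ge\frac78|B|$. If
$\beta\in B_p$, then $D$ meets $gp\beta Hp^{-1}$. By the second test, $D$
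then meets $gp\beta hTp^{-1}$ for at least $\frac78|H|$ elements $h\in H$.
Since $(7/8)^2>3/4$, the set $\Phi$ has the required property.

It remains to check the sizes. For consecutive values $b<b'$ we have
$b'-b\le2bj^{-6}$, and therefore
\[
\log_2\frac{((t-1)b')!}{((t-1)b)!}\le t(b'-b)\log_2(tb')\le\frac{4b}j
\le\lfloor b/2\rfloor.
\]
So, as $b$ and $i$ vary, consecutive sizes differ by a factor of at most $2$.
For large $j$ the least value of $\log_2|\Phi|$ is below $j^{12}$ and the
greatest is above $2^{j^2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \protect\ref{comb}}]
Fix $j_0$ so large that $\sum_{j>j_0}13j^{-2}\le1/3$ and that, for all
$j>j_0$, Lemmas \ref{round} and \ref{start} apply and
$(j+1)^{12}\le2^{j^2-1}$. For $j\ge j_0$, let $Q_j$ be the automorphism group
of the rooted tree in which each vertex at depth $k\ge0$ has $n_{j+k+1}$
children. It is a profinite group, and
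\[
Q_{j-1}=Q_j^{[n_j]}\rtimes\Sym(n_j).
\]
Identify the set $\Omega$ of Lemma \ref{round} with a subset of $[n_j]$. With
$Q=Q_j$ we then have $Q_j\subset\Gamma_\Omega\subset Q_{j-1}$. Thus all the
groups $Q_j$ are subgroups of $Q_{j_0}$.

For each $j>j_0$, fix a factorization of each element of $T$ and of $W_j'$
into two involutions. Given $\mathbf{s}\in J_j(Q_j)$, this writes each
element of
\[
\alpha T\alpha^{-1}P\cup W_j'
\]
as a product of three involutions of $Q_{j-1}$, using at most $2^{j-1}$
triples. Adding triples $(e,e,e)$ if necessary, we get a map
$J_j(Q_j)\to J_{j-1}(Q_{j-1})$. It is continuous by Lemma \ref{round}(1). The
spaces $J_j(Q_j)$ are compact and nonempty, so their inverse limit contains a
point $(\mathbf{s}_j)_{j\ge j_0}$.

Put $W_j=W(\mathbf{s}_j)$. For $j>j_0$, let $E_j\subset Q_{j-1}$ be the set
given by Lemma \ref{round} for $\mathbf{s}_j$, and impose the tests of Lemmas
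\ref{round} and \ref{start}. The total cost is at most
$\sum_{j>j_0}3j^{-2}<1/8$. Let $G_0\subset Q_{j_0}$ be generated by all the
sets $W_j$, $E_j$ and $\Sym(n_j)$ and by the subgroups occurring in the
tests. It is countable and residually finite. By Wilson's theorem it lies in
a two-generator residually finite group $G$.

\medskip

Let $D\subset G$ pass all the tests. For every $g\in G$, the set
$g^{-1}D\cap G_0$ passes them as a subset of $Q_{j_0}$. So the conclusions of
both lemmas hold for $D$ and all $g\in G$. In particular,
\begin{equation}\label{down}
D\cap gW_j\ne\emptyset\ \Longrightarrow\
\big|\{l\in E_j:D\cap glW_{j-1}\ne\emptyset\}\big|\ge(1-13j^{-2})|E_j|.
\end{equation}

Put $R_j=\prod_{j_0<k\le j}|E_k|$ and $w=|W_{j_0}|$. Since
$\log_2|E_j|+(j+1)^{12}\le2^{j^2}$, the intervals
\[
\{r:j^{12}\le\log_2(r/R_{j-1})\le2^{j^2}\},\qquad j>j_0,
\]
cover a half-line $[r_0,\infty)$. Given $r$ in the $j$th interval, let
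$\Phi\subset Q_{j-1}$ be given by Lemma \ref{start} for $r/R_{j-1}$, and put
\[
\Phi'=\Phi E_{j-1}E_{j-2}\cdots E_{j_0+1},\qquad B(r)=\Phi'W_{j_0}.
\]
These sets do not depend on $D$. By Lemma \ref{round}(2), each element of
$\Phi'$ has a unique such factorization, so $r/2\le|\Phi'|\le r$. Let
$g\in D$. By Lemma \ref{start}, the inclusion $W_j'\subset W_{j-1}$ and
\eqref{down}, the set $D$ meets $g\phi W_{j_0}$ for a proportion at least
$\frac34\cdot\frac23=\frac12$ of the elements $\phi\in\Phi'$. A point lies in
at most $w$ of these translates. Hence
\begin{equation}\label{robust}
|B(r)|\le wr,\qquad|D\cap gB(r)|\ge\frac r{4w}\quad\text{for all }g\in D,\ r\ge r_0.
\end{equation}

\medskip

Finally, list $G$ as $g_1,g_2,\dots$, and put
\[
F_n=\{g_1,\dots,g_n\}\cup\bigcup\big\{g_iB(2^{k-i}):k\le n,\ i\ge1,\
2^{k-i}\ge r_0\big\}.
\]
These sets increase to $G$, and $|F_n|\le w2^{n+2}$. Choose an enumeration
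$(t_n)$ of $G$ in which every $F_n$ is an initial segment. Suppose that
$g_i\in D$. If $w2^{n+2}\le N<w2^{n+3}$ and $n$ is large, then the first $N$
terms include $g_iB(2^{n-i})$. By \eqref{robust}, a proportion at least
$2^{-i-5}w^{-2}$ of them lie in $D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \protect\ref{thm2}}]
Take $G$, $(t_n)$ and the tests $(L_k,\epsilon_k)$, $k\ge1$, from Theorem
\ref{comb}, and put $s_n=t_n^{-1}$.

We first attach a code to each test, by the Gilbert-Varshamov argument. The
number $A$ of words in $\F_2^{L_k}$ with fewer than $\epsilon_k|L_k|$ ones
satisfies $\log_2A\le2\sqrt{\epsilon_k}\,|L_k|$. Choose
$\lceil\log_2A\rceil\le2\log_2A$ linear forms at random. The expected number
of nonzero such words in their common kernel is less than $1$. So there is a
subspace $C_k\subset\F_2^{L_k}$ of codimension at most
$4\sqrt{\epsilon_k}\,|L_k|$ in which every nonzero word has at least
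$\epsilon_k|L_k|$ ones.

Let $Z$ be the inverse limit of the groups $G/G_i$. The group $G$ acts on it
by left translations, preserving a compatible metric. Since $L_k$ injects
into some $G/G_i$, there is a clopen set $Z_k\subset Z$ whose translates
$lZ_k$, $l\in L_k$, partition $Z$. Let $G$ act on $\F_2^G$ by
$(gx)_h=x_{g^{-1}h}$. Let $X_n$ be the set of $(z,x)\in Z\times\F_2^G$ such
that
\begin{equation}\label{code}
(x_{gl})_{l\in L_k}\in C_k\quad\text{whenever }k\le n,\ g\in G\text{ and }
g^{-1}z\in Z_k.
\end{equation}
The sets $X_n$ are closed, invariant and decreasing, and they contain
$Z\times\{0\}$. Put $X=\bigcap_nX_n$, and let $d\le1$ be any compatible
metric on $Z\times\F_2^G$. There is $c>0$ such that
$d((z,x),(z',x'))\ge c$ whenever $x_e\ne x'_e$.

\medskip

We show that $X$ is mean distal. Let $(z,x)$ and $(z',x')$ be distinct points
of $X$. If $z\ne z'$, their orbits stay a positive distance apart. Suppose
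that $z=z'$, and let $D=\{g:x_g\ne x'_g\}$. Each left coset of $L_k$ contains
an element $g$ with $g^{-1}z\in Z_k$. By \eqref{code} and the linearity of
$C_k$, the nonempty set $D$ passes all the tests. If $t_n\in D$, then
$(s_nx)_e\ne(s_nx')_e$. So the inequality in Theorem \ref{thm2} follows from
Theorem \ref{comb}.

\medskip

It remains to estimate the entropy. Fix $n$, and let $i$ be so large that
$Z_1,\dots,Z_n$ are unions of fibers of the map $Z\to V_i=G/G_i$. Consider
the vector space of those $x\in\F_2^G$ that are constant on the cosets of
$G_i$ and satisfy $(e,x)\in X_n$. For each $k\le n$, condition \eqref{code}
concerns $|V_i|/|L_k|$ cosets $gG_i$, so it imposes at most
$4\sqrt{\epsilon_k}\,|V_i|$ linear equations. As the total cost is less than
$1/8$, the space has dimension at least $|V_i|/2$.

Choose a representative $g_v$ of each $v\in V_i$, and for $x$ in this space
put $\varphi_x(v)=g_v(e,x)\in X_n$. The points $\varphi_x(gv)$ and
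$g\varphi_x(v)$ have the same second coordinate, and their first coordinates
have the same image in $G/G_i$. Hence $\err(\varphi_x)\to0$ as $i\to\infty$,
uniformly in $x$. If $x_g\ne x'_g$, then $\varphi_x$ and $\varphi_{x'}$ are
at distance at least $c$ at $v=g^{-1}G_i$.

Now let $\delta>0$. The sets $X_n$ converge to $X$ in the Hausdorff metric.
So if $n$ is large and we move every value of every $\varphi_x$ to a nearest
point of $X$, then for all large $i$ the resulting maps are $c/2$-separated
and satisfy $\err<\delta$. Thus $N_i(c/2,\delta)\ge2^{|V_i|/2}$ for all large
$i$, and $h_\Sigma(X,G)\ge\frac12\log2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \textit{The virtual Haken conjecture}, Doc. Math.
\textbf{18} (2013), 1045--1087.

\bibitem{Ak} E. Akin, \textit{Lectures on Cantor and Mycielski sets for
dynamical systems}, Contemp. Math. \textbf{356} (2004), 21--79.

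\bibitem{AF} V. Alekseev and M. Finn-Sell, \textit{Sofic boundaries of groups
and coarse geometry of sofic approximations}, arXiv:1608.02242.

\bibitem{AEL} N. Alon, J. Edmonds and M. Luby, \textit{Linear time erasure
codes with nearly optimal recovery}, Proc. 36th IEEE FOCS (1995), 512--519.

\bibitem{AGS} G. Arzhantseva, E. Guentner and J. \v{S}pakula, \textit{Coarse
non-amenability and coarse embeddings}, Geom. Funct. Anal. \textbf{22}
(2012), 22--36.

\bibitem{ABS} T. Austin, L. Bowen and C. Shriver, \textit{Algebraic dynamical
systems from LDPC codes satisfy a strong negation of the weak Pinsker
property}, preprint, 2023.

\bibitem{BCV} M. E. B. Bekka, P.-A. Cherix and A. Valette, \textit{Proper
affine isometric actions of amenable groups}, London Math. Soc. Lecture Note
Ser. \textbf{227} (1995), 1--4.

\bibitem{BGKM} F. Blanchard, E. Glasner, S. Kolyada and A. Maass, \textit{On
Li-Yorke pairs}, J. Reine Angew. Math. \textbf{547} (2002), 51--68.

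\bibitem{B1} L. Bowen, \textit{Measure conjugacy invariants for actions of
countable sofic groups}, J. Amer. Math. Soc. \textbf{23} (2010), 217--245.

\bibitem{B2} L. Bowen, \textit{The ergodic theory of free group actions:
entropy and the $f$-invariant}, Groups Geom. Dyn. \textbf{4} (2010),
419--432.

\bibitem{B3} L. Bowen, \textit{Non-abelian free group actions: Markov
processes, the Abramov-Rohlin formula and Yuzvinskii's formula}, Ergodic
Theory Dynam. Systems \textbf{30} (2010), 1629--1663.

\bibitem{CW} A. Connes and B. Weiss, \textit{Property T and asymptotically
invariant sequences}, Israel J. Math. \textbf{37} (1980), 209--210.

\bibitem{D} T. Downarowicz, \textit{Positive topological entropy implies
chaos DC2}, Proc. Amer. Math. Soc. \textbf{142} (2014), 137--149.

\bibitem{GJ} F. Garc\'{\i}a-Ramos and L. Jin, \textit{Mean proximality and
mean Li-Yorke chaos}, Proc. Amer. Math. Soc. \textbf{145} (2017),
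2959--2969.

\bibitem{HW} F. Haglund and D. T. Wise, \textit{Special cube complexes},
Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{H} B. Hayes, \textit{Mixing and spectral gap relative to Pinsker
factors for sofic groups}, Proc. Centre Math. Appl. Austral. Nat. Univ.
\textbf{46} (2017), 193--221.

\bibitem{HJ} W. Huang and L. Jin, \textit{Stable sets and mean Li-Yorke chaos
in positive entropy actions of bi-orderable amenable groups},
arXiv:1504.02572.

\bibitem{HLY1} W. Huang, J. Li and X. Ye, \textit{Stable sets and mean
Li-Yorke chaos in positive entropy systems}, J. Funct. Anal. \textbf{266}
(2014), 3377--3394.

\bibitem{HLY2} W. Huang, J. Li and X. Ye, \textit{Positive entropy implies
chaos along any infinite sequence}, arXiv:2006.09601.

\bibitem{IJKW} R. Impagliazzo, R. Jaiswal, V. Kabanets and A. Wigderson,
\textit{Uniform direct product theorems: simplified, optimized, and
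derandomized}, SIAM J. Comput. \textbf{39} (2010), 1637--1665.

\bibitem{K} M. Kassabov, \textit{Symmetric groups and expander graphs},
Invent. Math. \textbf{170} (2007), 327--354.

\bibitem{KL1} D. Kerr and H. Li, \textit{Combinatorial independence and sofic
entropy}, Commun. Math. Stat. \textbf{1} (2013), 213--257.

\bibitem{KL2} D. Kerr and H. Li, \textit{Ergodic Theory: Independence and
Dichotomies}, Springer, 2016.

\bibitem{LQ} J. Li and Y. Qiao, \textit{Mean Li-Yorke chaos along some good
sequences}, Monatsh. Math. \textbf{186} (2018), 153--173.

\bibitem{L} C. Liu, \textit{Li-Yorke chaos along any infinite sequence:
relative mixing, sofic and Rokhlin entropy versus naive entropy},
arXiv:2607.20735.

\bibitem{LXX} C. Liu, R. Xiao and L. Xu, \textit{Pinsker $\sigma$-algebra
character and mean Li-Yorke chaos}, arXiv:2202.12503.

\bibitem{M} A. Montanari, \textit{Estimating random variables from random
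sparse observations}, Eur. Trans. Telecommun. \textbf{19} (2008), 385--403.

\bibitem{OW} D. Ornstein and B. Weiss, \textit{Mean distality and tightness},
Proc. Steklov Inst. Math. \textbf{244} (2004), 295--302.

\bibitem{RSW} E. Rozenman, A. Shalev and A. Wigderson, \textit{Iterative
construction of Cayley expander graphs}, Theory Comput. \textbf{2} (2006),
91--120.

\bibitem{W} J. S. Wilson, \textit{Embedding theorems for residually finite
groups}, Math. Z. \textbf{174} (1980), 149--157.

\end{thebibliography}

\end{document}
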